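# A short proof of Lamzouri's theorem on large values of random Euler products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lamzouri's estimate for the upper tail of a general random Euler product at $s=1$. After an exponential change of measure, the tail is governed by two sums over primes. We show that these are exact averages of $\sum_{p\le y}1/p$ and $\pi(y)/y$, suitably normalized, over one random cutoff $y$, so both can be read off from the prime number theorem. The argument also reduces the error term from $O(1/\sqrt\tau)$ to $O(1/\tau)$, which is best possible.

## Introduction and statement of results

In many families of $L$-functions, the frequency of large values on the line $\operatorname{Re}(s)=1$ is predicted by an Euler product with independent random factors. Montgomery and Vaughan [9] studied such a model for quadratic Dirichlet $L$-functions. Granville and Soundararajan [3] proved that the probability of exceeding $e^\gamma\tau$, in the model and (in a wide range) in the family, is

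$$\exp\left(-\frac{e^{\tau-C_1}}{\tau}\left(1+O\left(\frac1\tau\right)\right)\right),\qquad C_1=0.8187\ldots$$

Formulas of this shape were then found for $|\zeta(1+it)|$ by the same authors [4], and for cusp forms of large weight by Liu, Royer and Wu [7]. Lamzouri [6] explained the common shape by a theorem on the following class of models.

Let $d\ge1$ be an integer. For each prime $p$, let $\theta_1(p),\dots,\theta_d(p)$ be random angles in $[-\pi,\pi]$, subject to four conditions.

**Condition 1.** Each $e^{i\theta_j(p)}$ has mean zero.

**Condition 2.** The vectors $(\theta_1(p),\dots,\theta_d(p))$, indexed by the primes, are independent.

**Condition 3.** The averages $X(p):=\frac1d\sum_{j=1}^d e^{i\theta_j(p)}$ all have the law of one random variable $X$.

**Condition 4.** For some $\alpha>0$ we have $\mathbb P(\max_j|\theta_j(p)|\le\epsilon)\gg\epsilon^\alpha$, uniformly in $p$ and $0<\epsilon\le1$.

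As in the proofs of [6], independence means joint independence. Our implied constants depend at most on the two constants in Condition 4. Put

$$L(1,X):=\prod_p\prod_{j=1}^d\left(1-\frac{e^{i\theta_j(p)}}p\right)^{-1},\qquad \Phi(\tau):=\mathbb P\left(|L(1,X)|>(e^\gamma\tau)^d\right),$$

and

$$h(t):=\log\mathbb E\left(e^{t\operatorname{Re}X}\right),\qquad A_X:=1+\int_0^1\frac{h(t)}{t^2}\,dt+\int_1^\infty\frac{h(t)-t}{t^2}\,dt.$$

**Theorem 1.** *Under Conditions 1–4 the integrals defining $A_X$ converge, and for large $\tau$ we have*

$$\Phi(\tau)=\exp\left(-\frac{e^{\tau-A_X}}{\tau}\left(1+O\left(\frac1\tau\right)\right)\right).$$

With $O(1/\sqrt\tau)$ in place of $O(1/\tau)$, this is Theorem 1 of [6]. The proof there first finds an asymptotic formula for the moments of $|L(1,X)|$, by dividing the primes into several ranges and using partial summation in the main one. It then compares three neighbouring moments to localize the Mellin transform of $\Phi$.

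Sharper results are known for particular models. Wu [11] obtained a full expansion in the quadratic case, and Xiao [12] reached the error $O(1/\tau)$ for the first four symmetric powers. Mine [8] treated cusp forms in the level aspect, using a change of measure and Esseen's inequality. Two further papers are closest to ours. For the quadratic model, Dong and Wang [2, §§3–4] estimate the derivatives of the logarithm of the moments by partial summation over ranges of primes, solve the saddle point equation, and compare three real moments. For random Dirichlet series indexed by all the integers, Iksanov and Wachtel [5] combine a change of measure with Euler–Maclaurin summation and a local limit theorem.

We also use this change of measure, which goes back to Cramér [1], together with the usual second moment argument for the lower bound. The simplification is in the sums over primes. The function $h'$ increases from $0$ to $1$, so it is the distribution function of a positive random variable $T$. The two sums that we need are then given exactly by

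$$\sum_p\frac{h'(r/p)}p=\mathbb E\Bigg(\sum_{p\le r/T}\frac1p\Bigg),\qquad \sum_p\left(\frac rp\,h'\Big(\frac rp\Big)-h\Big(\frac rp\Big)\right)=\mathbb E\big(T\,\pi(r/T)\big),\tag{1}$$

and $A_X=-\mathbb E(\log T)$. Thus all primes are treated alike, and no weighted sum has to be compared with an integral. We need no saddle point equation, no comparison of moments and no limit theorem. For $h=\log\cosh$, the formula $C_1=-\int_0^\infty h''(t)\log t\,dt$ appears in [2, §3.2], where it is derived after the prime sums have been evaluated. We have not seen the identities (1) used before.

One more term in a Taylor expansion shows that the error in Theorem 1 cannot be improved for any model in the class.

**Theorem 2.** *Let $\sigma^2:=\int_0^\infty(\log t+A_X)^2h''(t)\,dt$. Under Conditions 1–4 we have $0\le\sigma^2<\infty$, and for large $\tau$*

$$\Phi(\tau)=\exp\left(-\frac{e^{\tau-A_X}}{\tau}\left(1+\frac{1+\sigma^2/2}{\tau}+O\left(\frac1{\tau^2}\right)\right)\right).$$

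For the quadratic model the corresponding coefficient is due to Wu [11], and it is written in this form in [2, (1.5)].

Apart from elementary probability, we use only Mertens' formula and the prime number theorem with its classical error term (see [10, Theorems 2.7 and 6.9]). We need them in the following standard form: for $x\ge2$,

$$c+\sum_{p\le x}\frac1p=\gamma+\log\log x+O\left(\frac1{\log^3x}\right),\qquad \frac{\pi(x)}x=\frac1{\log x}+\frac1{\log^2x}+O\left(\frac1{\log^3x}\right),\tag{2}$$

where $c:=\sum_p\sum_{k\ge2}1/(kp^k)$.

## 1. A random cutoff for the primes: Proof of Theorem 1

We begin by constructing $T$.

**Lemma 1.1.** *For $t>0$ we have*

$$0\le h'(t)\le t,\qquad 0\le h''(t)\le2(1-h'(t))\ll t^{-1/2}.\tag{1.1}$$

*There is a positive random variable $T$ with $\mathbb P(T\le t)=h'(t)$. All moments of $\log T$ are finite, and $A_X=-\mathbb E(\log T)$.*

*Proof.* The numbers $h'(t)$ and $h''(t)$ are the mean and the variance of $\operatorname{Re}X\in[-1,1]$ under the weight $e^{t\operatorname{Re}X-h(t)}$. Hence $0\le h''\le1-(h')^2\le2(1-h')$. Condition 1 gives $h'(0)=0$, so $0\le h'(t)\le t$.

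For $t\ge1$, Condition 4 with $\epsilon=t^{-1/2}$ gives $e^{h(t)}\gg\epsilon^\alpha e^{t\cos\epsilon}\gg t^{-\alpha/2}e^t$. Since $h$ is convex and $h(0)=0$, we get

$$0\le 1-h'(t)\le1-\frac{h(t)}t\ll\frac{\log 2t}t\ll t^{-1/2}.$$

This proves (1.1), the last bound being trivial for $t<1$.

Thus $h'$ increases continuously from $0$ to $1$, and $T$ exists. For $u>0$ we have $\mathbb P(|\log T|>u)=h'(e^{-u})+1-h'(e^u)\ll e^{-u/2}$, so the moments of $\log T$ are finite. Finally, integrating by parts in the definition of $A_X$ gives

$$A_X=\int_0^1\mathbb P(T\le t)\,\frac{dt}t-\int_1^\infty\mathbb P(T>t)\,\frac{dt}t=-\mathbb E(\log T),$$

and shows that its integrals converge. $\square$

For $r>0$ define

$$K(r):=\sum_ph(r/p),\qquad m(r):=c+K'(r),\qquad I(r):=rK'(r)-K(r).$$

By (1.1) the series has nonnegative terms, converges, and may be differentiated twice term by term.

**Proposition 1.2.** *Let $\lambda\ge2$ and $r=e^{\lambda-A_X}$. Then*

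$$m(r)=\gamma+\log\lambda+O\left(\frac1{\lambda^2}\right),\qquad I(r)=\frac{e^{\lambda-A_X}}\lambda\left(1+O\left(\frac1\lambda\right)\right).$$

*Proof.* We have

$$h'(t)=\mathbb E(\mathbf 1_{T\le t}),\qquad th'(t)-h(t)=\int_0^tsh''(s)\,ds=\mathbb E(T\,\mathbf 1_{T\le t}).$$

Taking $t=r/p$ and summing over $p$ proves (1), since all terms are nonnegative. In other words, with $y:=r/T$,

$$m(r)=\mathbb E\Bigg(c+\sum_{p\le y}\frac1p\Bigg),\qquad I(r)=r\,\mathbb E\left(\frac{\pi(y)}y\right).\tag{1.2}$$

Now $\log y=\lambda+Z$, where $Z:=-\log T-A_X$ does not depend on $r$. For every value of $Z$ we have

$$c+\sum_{p\le y}\frac1p=\gamma+\log\lambda+\frac Z\lambda+O\left(\frac{1+|Z|^3}{\lambda^2}\right),\qquad \frac{\pi(y)}y=\frac1\lambda+O\left(\frac{1+|Z|^3}{\lambda^2}\right).\tag{1.3}$$

Indeed, for $|Z|\le\lambda/2$ this follows from (2) and Taylor's formula. For $|Z|>\lambda/2$ it is trivial: then $|Z|^3/\lambda^2\ge|Z|/4$, while every other term is $O(|Z|)$, because $\sum_{p\le y}1/p\le|\log y|\le3|Z|$ and $\pi(y)\le y$.

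By Lemma 1.1, $\mathbb E(Z)=0$ and $\mathbb E(|Z|^3)\ll1$. Taking expectations in (1.3) gives the result. $\square$

Put $S:=\frac1d\log|L(1,X)|$, so that $\Phi(\tau)=\mathbb P(S>\gamma+\log\tau)$. We next show that $S$ reaches the level $m(r)$ with probability roughly $e^{-I(r)}$.

**Proposition 1.3.** *For large $r$ we have*

$$\mathbb P\big(S>m(r)\big)\le e^{-I(r)},\qquad \mathbb P\big(S>m(r)-r^{-1/5}\big)\ge\tfrac12e^{-I(r)-r^{4/5}}.$$

*Proof.* Let $V_p:=\operatorname{Re}X(p)$ and $W:=\sum_pV_p/p$. This series converges almost surely, since its terms are independent and centred, with summable variances. Expanding the logarithm of each Euler factor gives

$$S=W+c-R,\qquad R:=\frac1d\sum_p\sum_{j=1}^d\sum_{k\ge2}\frac{1-\cos k\theta_j(p)}{kp^k}.$$

Since $0\le1-\cos k\theta\le k^2(1-\cos\theta)$ and $\sum_{k\ge2}kp^{-k}\le6p^{-2}$, we have

$$0\le R\le6\sum_p\frac{1-V_p}{p^2}.\tag{1.4}$$

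By independence, $\mathbb E(e^{rW})=e^{K(r)}$ for all $r>0$. (The exponentials of the partial sums have second moments at most $e^{K(2r)}$, which justifies passing to the limit.) As $R\ge0$, Markov's inequality gives the first assertion:

$$\mathbb P(S>m(r))\le\mathbb P(W>K'(r))\le e^{K(r)-rK'(r)}=e^{-I(r)}.$$

For the second, consider the probability measure $d\mathbb Q=e^{rW-K(r)}\,d\mathbb P$. Under $\mathbb Q$ the variable $W$ has mean $K'(r)$ and variance $K''(r)=\sum_ph''(r/p)/p^2$, and by independence $V_p$ has mean $h'(r/p)$. So (1.1) and (1.4) yield

$$K''(r)+\mathbb E_{\mathbb Q}(R)\le8\sum_p\frac{1-h'(r/p)}{p^2}\ll r^{-1/2}\sum_pp^{-3/2}\ll r^{-1/2}.\tag{1.5}$$

By the Cauchy–Schwarz inequality, $\mathbb E_{\mathbb Q}(|W-K'(r)|+R)\ll r^{-1/4}$. Hence for large $r$ the event

$$G:=\left\{|W-K'(r)|+R<r^{-1/5}\right\}$$

has $\mathbb Q(G)\ge1/2$. On $G$ we have $S>m(r)-r^{-1/5}$ and $rW-K(r)\le I(r)+r^{4/5}$. The latter inequality gives $\mathbb Q(G)\le e^{I(r)+r^{4/5}}\,\mathbb P(G)$, and the assertion follows. $\square$

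*Proof of Theorem 1.* Let $\lambda_\pm:=\tau\pm C/\tau$ and $r_\pm:=e^{\lambda_\pm-A_X}$. When $\tau$ is large in terms of $C$, Proposition 1.2 gives

$$m(r_\pm)=\gamma+\log\tau+\frac{\pm C+O(1)}{\tau^2},$$

with $O(1)$ independent of $C$. Fixing $C$ large enough, we obtain $m(r_-)\le\gamma+\log\tau\le m(r_+)-r_+^{-1/5}$ for all large $\tau$. Proposition 1.3 then gives

$$I(r_-)\le-\log\Phi(\tau)\le I(r_+)+r_+^{4/5}+\log2.\tag{1.6}$$

By Proposition 1.2, both bounds equal $\dfrac{e^{\tau-A_X}}\tau\left(1+O\left(\dfrac1\tau\right)\right)$. $\square$

*Remark 1.* The application to symmetric power $L$-functions in [6] uses the moment formula [6, Proposition 1.2], which also follows at once. We have $\mathbb E(e^{rS})=e^{rm(r)-I(r)}\,\mathbb E_{\mathbb Q}(e^{-rR})$. By Jensen's inequality and (1.5), the last factor lies between $e^{-O(\sqrt r)}$ and $1$. Our Proposition 1.2 therefore gives, for large $r$,

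$$\log\mathbb E\left(|L(1,X)|^{r/d}\right)=r\log\log r+\gamma r+\frac r{\log r}\left(A_X-1+O\left(\frac1{\log r}\right)\right).$$

## 2. The second order term: Proof of Theorem 2

We keep the notation of Proposition 1.2. Since $T$ has density $h''$, we have $\sigma^2=\mathbb E(Z^2)$, which is finite by Lemma 1.1.

*Proof of Theorem 2.* In place of (1.3) we use

$$c+\sum_{p\le y}\frac1p=\gamma+\log\lambda+\frac Z\lambda-\frac{Z^2}{2\lambda^2}+O\left(\frac{1+|Z|^5}{\lambda^3}\right),\qquad \frac{\pi(y)}y=\frac1\lambda+\frac{1-Z}{\lambda^2}+O\left(\frac{1+|Z|^5}{\lambda^3}\right).$$

For $|Z|\le\lambda/2$ these follow from (2) and Taylor's formula. For $|Z|>\lambda/2$ we have $|Z|^5/\lambda^3\ge Z^2/8$, and every other term is $O(Z^2)$. Inserting these estimates in (1.2) gives

$$m(r)=\gamma+\log\lambda-\frac{\sigma^2}{2\lambda^2}+O\left(\frac1{\lambda^3}\right),\qquad I(r)=\frac{e^{\lambda-A_X}}\lambda\left(1+\frac1\lambda+O\left(\frac1{\lambda^2}\right)\right).$$

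Now take $\lambda_\pm:=\tau+\sigma^2/(2\tau)\pm C/\tau^2$ and $r_\pm:=e^{\lambda_\pm-A_X}$. When $\tau$ is large in terms of $C$, we have $m(r_\pm)=\gamma+\log\tau+(\pm C+O(1))/\tau^3$, with $O(1)$ independent of $C$. So for a large fixed $C$, Proposition 1.3 again yields (1.6). This time both bounds in (1.6) equal

$$\frac{e^{\tau-A_X}}\tau\left(1+\frac{\sigma^2}{2\tau}+\frac1\tau+O\left(\frac1{\tau^2}\right)\right).\qquad\square$$
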